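\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\subs}[1]{\par\medskip\refstepcounter{equation}%
\noindent{\bf (\theequation)\quad #1.}\quad}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\GR}[2]{{\mathbf{#1}}_{#2}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Dilated alcoves and $q$-Catalan polynomials]{Dilated alcoves, Koszul
complexes, and rational $q$-Catalan polynomials of Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
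\maketitle

\noindent
Let $\Delta$ be an irreducible reduced root system of rank $n$, with Weyl
group $W$, Coxeter number $h$, and exponents $e_1,\dots,e_n$. An integer $b$
is called {\it very good\/} if it is prime to the index of connection and to
the coefficients of the highest root $\theta=\sum c_k\ap_k$. Let $X_b$ be the
set of coroot lattice points in the $b$-th dilate of the closed fundamental
alcove. Haiman \cite{Ha} proved that $\#X_b=\prod_i (b+e_i)/(e_i+1)$ for very
good $b>0$. In this paper we obtain a $q$-analogue of this formula for
every $\Delta$.

The sets $X_b$ underlie much of Catalan combinatorics. For $b=h+1$ they
parametrize the {\sf ad}-nilpotent ideals of a Borel subalgebra \cite{CP},
for $b=h-1$ the ideals without simple roots \cite{So}, and for $b=mh+1$ the
dominant regions of the extended Catalan arrangement \cite{At}. The natural
$q$-analogue of $\#X_b$ is the {\it rational $q$-Catalan polynomial}
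\[
   \Cat_b(q)=\prod_{i=1}^n\frac{1-q^{b+e_i}}{1-q^{e_i+1}}\ .
\]
Its coefficients are non-negative, because it is the Hilbert series of the
$W$-invariants in a graded algebra $L^b$ of dimension $b^n$, the
{\it algebraic parking space}; see \cite{Ha}, \cite{Go}, \cite{BEG},
\cite{GG}. This explanation makes no reference to $X_b$, and the problem is to
recover $\Cat_b(q)$ by counting lattice points with a weight $q^{J(x)}$.
Since the sets $X_b$ are nested, one wants a single function $J$ that serves
all $b$ and is as close to linear as possible.

The problem has been studied in type $\mathbf A$. Johnson \cite{Jo}
conjectured that there one can take for $J$ a linear function plus a periodic
one. Armstrong \cite{Ar} reduced this to the positivity of finitely many
polynomials for each rank. He also singled out a necessary condition as a
conjecture: {\it the coefficients of $\Cat_b(q)$ weakly increase with $b$}. He
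verified these statements for $h\le 20$. In types $\mathbf B$, $\mathbf C$,
$\mathbf D$, the polynomial $\Cat_b(q)$ is expressed through Gaussian binomial
coefficients, and monotonicity is easy. I know of no earlier result on either
question for the exceptional root systems, nor of an approach that applies to
Weyl groups in general.

We answer both questions for all $\Delta$. First, if $0<b<b'$ are very good,
then
\[
   \Cat_{b'}(q)-\Cat_b(q)\in{\mathbb N}[q] .
\]
More is true when $b'-b$ is even, which is automatic unless $\Delta$ is of
type $\GR{A}{2m}$. In that case $L^b$ is a direct summand of $L^{b'}$ as a
graded $W$-module, so the graded multiplicity of {\sl every\/} irreducible
character is monotone (Theorem~\ref{mono}). Second, number the simple roots
in any order and set $T(x)=\sum_k kc_k(x,\ap_k)$. Then there is an
integer-valued function $J$ on the coroot lattice such that $J-T$ is periodic
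and
\[
   \sum_{x\in X_b}q^{J(x)}=\prod_{i=1}^n\frac{1-q^{b+e_i}}{1-q^{e_i+1}}
   \qquad\text{for all very good } b>0
\]
(Theorem~\ref{stat}). For $\GR{C}{n}$, $\GR{F}{4}$, and $\GR{G}{2}$ one can
take $J=T$, whereas for $\GR{E}{8}$ a periodic correction is unavoidable.

These results have two limitations. Our $J$ is not canonical and its period
is only shown to be finite, so we do not obtain the particular period
predicted in \cite{Jo}, \cite{Ar} for type $\mathbf A$. Also, for $\GR{A}{2m}$
and odd $b'-b$, we treat only the trivial and the sign character.

Section~\ref{prelim} recalls what is needed about the algebras $L^b$. In
Section~\ref{koszul} we place the Koszul differentials of $L^b$ and $L^{b'}$
on the same module and compare their images. This yields monotonicity in
Section~\ref{monot}, and its extension to truncated Koszul complexes in
Section~\ref{trunc}. The function $J$ is constructed in
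Section~\ref{lattice}, and Section~\ref{explicit} contains some explicit
computations.

\section{Notation and background}  \label{prelim}

\subs{Roots and lattice points}
The simple roots $\ap_1,\dots,\ap_n$ are numbered arbitrarily, and
$\varpi_1^\vee,\dots,\varpi_n^\vee$ is the dual basis. We write $Q^\vee$ for
the coroot lattice and $f$ for the index of connection. Put
$N=fc_1\cdots c_n$; note that $N>1$.

$\cG$ is the set of integers, of either sign, that are prime to $N$.

$X_b=\{x\in Q^\vee\mid (x,\ap_k)\ge 0\ \ \forall k\ \ \&\ \ (x,\theta)\le b\}$.

$T(x)=\sum_{k=1}^n kc_k(x,\ap_k)$. In type $\mathbf A$, this is the tilted
height of \cite{Ar}.

\noindent
In types $\mathbf B$, $\mathbf C$, $\mathbf D$, the set $\cG$ consists of the
odd integers. In the other types it consists of the integers prime to $h$.
Hence $\cG$ contains even numbers only for $\GR{A}{n}$ with $n$ even, and
\[
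    m_b=n(b-1)/2
\]
is an integer for all $b\in\cG$. By \cite[7.4]{Ha},
\begin{equation} \label{haiman}
   \#X_b=\Cat_b(1) \qquad (b\in\cG,\ b>0).
\end{equation}

\subs{Graded characters}
Let $R(W)$ be the character ring of $W$, and let $\one$ and $\eps$ be the
trivial and the sign character. A graded $W$-module $U$ has the class
$[U]=\sum_j[U_j]q^j\in R(W)((q))$. For $P\in R(W)((q))$, let $P^\chi$ denote
the series of multiplicities of an irreducible character $\chi$. Inequalities
between series are meant coefficientwise, and $P\ge P'$ means that
$P^\chi\ge P'^{\chi}$ for all $\chi$.

Let $V\simeq V^*$ be the complexified reflection representation,
$S={\mathbb C}[V]$, and $\omega=\sum x_i^2\in S^W$, where the $x_i$ are
orthonormal coordinates. All our $S$-modules are graded and carry a compatible
action of $W$. Clearly,
\begin{equation} \label{shift}
  [U]\ge q^{2r}[U] \quad (r\ge 0),\quad
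  \text{if $U$ is a submodule of a free $S$-module.}
\end{equation}
Set $K_i=S\otimes\bigwedge^iV$, graded by the degree in $S$, and
$\lb_i=[K_i]$. Then $\lb_{n-i}=\eps\lb_i$. Let $\sigma_i$ be the $i$-th
elementary symmetric function. Solomon's theorem \cite{Sol} and the symmetry
$e\mapsto h-e$ of the exponents give
\begin{equation} \label{solomon}
  \lb_i^\one=\frac{\sigma_i(q^{e_1},\dots,q^{e_n})}{\prod_l(1-q^{e_l+1})}\ ,
  \qquad \lb_i^\eps=q^{nh/2-hi}\lb_i^\one\ .
\end{equation}
For any integer $b$, put $F_b=\sum_{i=0}^n(-1)^iq^{bi}\lb_i$. Then
$F_b^\one=\Cat_b$ and $F_b^\eps=q^{nh/2}\Cat_{b-h}$. The value of $F_b$ at
$w\in W$ is $\det(1-q^bw)/\det(1-qw)$. Therefore, as rational functions,
\begin{equation} \label{recip}
   F_{-b}(q)=(-q)^{-n}\,\eps\,F_b(q^{-1}) .
\end{equation}
The following known fact is all that we use about parking spaces.

\begin{prop} \label{known}
For each positive $b\in\cG$, there is a $W$-equivariant linear map
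$\vartheta_b:V\to S_b$ such that
\begin{itemize}
\item[\sf (i)] the algebra $L^b=S/(\vartheta_b(V))$ is finite-dimensional;
\item[\sf (ii)] multiplication by $\omega^r$ is an isomorphism
$L^b_{m_b-r}\to L^b_{m_b+r}$ for every $r\ge 0$.
\end{itemize}
\end{prop}
\begin{proof}
Suppose $b$ is prime to $h$, and consider the rational Cherednik algebra with
parameter $b/h$. The simple quotient of its polynomial representation is the
quotient of $S$ by a homogeneous system of parameters of degree $b$ spanning a
copy of $V$. See \cite{Go}, \cite{BEG}, and \cite{Ro}, \cite{GG} for general
$b$. (No Galois twist of $V$ occurs, since $V$ is defined over $\mathbb Q$.)
The Cherednik algebra contains an $\mathfrak{sl}_2$-triple whose raising
operator is a multiple of $\omega$ and whose semisimple element acts in degree
$j$ by $j-m_b$, see \cite{BEG}. This gives (ii).

In the remaining cases, $W$ consists of signed permutations and $b$ is odd.
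Take $\vartheta_b(x_i)=x_i^b$. The even and the odd part of
${\mathbb C}[x]/(x^b)$ are $\mathfrak{sl}_2$-modules with raising operator
$x^2$, in which $x^j$ has weight $j-(b-1)/2$. Now pass to the $n$-th tensor
power.
\end{proof}

\section{Two Koszul differentials}  \label{koszul}

\noindent
In this section, $0<b<b'$ are elements of $\cG$ and $\delta=b'-b$. Let
$\partial,\partial':K_{k+1}\to K_k$ be the Koszul differentials defined by
$\vartheta_b$ and $\vartheta_{b'}$. They are $W$-equivariant and raise the
degree by $b$ and $b'$, respectively. Being contractions, they anticommute.
Consider the following submodules of $K_k$:
\[
  B_k=\partial K_{k+1},\qquad B'_k=\partial' K_{k+1},\qquad
  D_k=\partial\partial'K_{k+2}\subset B_k\cap B'_k .
\]
By Proposition~\ref{known}(i), both Koszul complexes are exact at $K_k$ for
$k\ge 1$. Hence
\begin{equation} \label{euler}
  [K_k/B_k]=\sum_{i\ge k}(-1)^{i-k}q^{b(i-k)}\lb_i ,
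\end{equation}
and in particular $[L^b]=F_b$. Moreover, for $k\ge 1$ the modules $K_k/B_k$
and $K_k/B'_k$ embed, up to a shift of degree, in the free module $K_{k-1}$.

\begin{lm} \label{tau}
For every $k\ge 0$, there is a $W$-equivariant isomorphism of $S$-modules
$\tau:B'_k/D_k\to B_k/D_k$ that lowers the degree by $\delta$.
\end{lm}
\begin{proof}
The surjection $\partial:K_{k+1}\to B_k$ has kernel $B_{k+1}$ and maps
$B'_{k+1}$ onto $D_k$. It therefore induces an isomorphism
\[
   K_{k+1}/(B_{k+1}+B'_{k+1})\longrightarrow B_k/D_k
\]
of degree $b$. In the same way, $\partial'$ induces an isomorphism of degree
$b'$ from the same module onto $B'_k/D_k$.
\end{proof}

\begin{lm} \label{descent}
Let $m\le\infty$. If multiplication by $\omega$ is injective on $K_k/B'_k$ in
all degrees less than $m$, then the same holds for $K_k/D_k$.
\end{lm}
\begin{proof}
Assume the contrary, and let $y\in K_k/D_k$ be a nonzero homogeneous element
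of least degree with $\omega y=0$. Since $\deg y<m$, the image of $y$ in
$K_k/B'_k$ is zero. Thus $y\in B'_k/D_k$. But then $\tau(y)$ is a nonzero
element of $K_k/D_k$ that is killed by $\omega$ and has degree
$\deg y-\delta$. This contradicts the choice of $y$.
\end{proof}

\begin{prop} \label{compare}
Suppose $\delta$ is even.
\begin{itemize}
\item[\sf (i)] If $k\ge 1$, then $[B_k]\ge [B'_k]$.
\item[\sf (ii)] If $j\le m_{b'}$, then $[L^{b'}_j]\ge [L^b_j]$.
\end{itemize}
\end{prop}
\begin{proof}
Put $U=B_k/D_k$. By Lemma~\ref{tau},
\[
   [B_k]-[B'_k]=[B_k/D_k]-[B'_k/D_k]=(1-q^\delta)[U] .
\]
The coefficient of $q^j$ is $[U_j]-[U_{j-\delta}]$. It is non-negative
whenever the $W$-equivariant map $\omega^{\delta/2}:U_{j-\delta}\to U_j$ is
injective. For $k\ge 1$, Lemma~\ref{descent} applies with $m=\infty$, which
proves (i). For $k=0$, it applies with $m=m_{b'}$, by
Proposition~\ref{known}(ii). Since $[B_0]-[B'_0]=[L^{b'}]-[L^b]$, this
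proves (ii).
\end{proof}

\section{Monotonicity of parking spaces and $q$-Catalan polynomials}
\label{monot}

\noindent
Proposition~\ref{compare}(ii) concerns only the lower half of the degrees. The
next lemma shows that this is enough. It rests on the familiar symmetry and
unimodality of the weights of an $\mathfrak{sl}_2$-module.

\begin{lm} \label{half}
Let $0<b<b'$ be in $\cG$, and let $\chi$ be an irreducible character. If
$F_{b'}^\chi\ge F_b^\chi$ in all degrees $j\le m_b$, then
$F_{b'}^\chi\ge q^{2r}F_b^\chi$ for all integers $r$ with
$0\le r\le m_{b'}-m_b$.
\end{lm}
\begin{proof}
Given $j$, put $i=m_b-|j-m_b|$. Then $i\le m_b$, and $L^b_j\simeq L^b_i$ by
Proposition~\ref{known}(ii). The number $j+2r$ has the same parity as $i$ and
lies between $i$ and $2m_{b'}-i$. By the same proposition, a power of $\omega$
embeds $L^{b'}_i$ in $L^{b'}_{j+2r}$. Hence
\[
  [L^b_j]^\chi=[L^b_i]^\chi\le [L^{b'}_i]^\chi\le [L^{b'}_{j+2r}]^\chi .
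  \qedhere
\]
\end{proof}

\begin{thm} \label{mono}
Let $0<b<b'$ be very good, and let $r$ be an integer with
$0\le 2r\le n(b'-b)$.
\begin{itemize}
\item[\sf (i)] If $b'-b$ is even, then $[L^{b'}]\ge q^{2r}[L^b]$.
\item[\sf (ii)] In all cases, $F_{b'}^\chi\ge q^{2r}F_b^\chi$ for
$\chi\in\{\one,\eps\}$. In particular,
$\Cat_{b'}(q)-\Cat_b(q)\in{\mathbb N}[q]$.
\end{itemize}
\end{thm}
\begin{proof}
(i) Combine Proposition~\ref{compare}(ii) and Lemma~\ref{half}.

(ii) In view of (i), we may assume that $\Delta$ is of type $\GR{A}{n}$, so
that $h=n+1$. For every integer $a\ge 0$ we have
$\Cat_a=\frac{1-q}{1-q^h}\qb{a+n}{n}_q$, whence
\[
   \Cat_{a+1}-\Cat_a=\frac{q^{a+1}}{1-q^h}\cdot(1-q)\qb{a+n}{n-1}_q .
\]
The last Gaussian coefficient has degree $(n-1)(a+1)$. It is symmetric and, by
Sylvester's theorem, unimodal (see \cite{St}). So the power series
$\Cat_{a+1}-\Cat_a$ is non-negative in all degrees up to $(n+1)(a+1)/2$. For
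$a\ge b$, this bound exceeds $m_b$. Summing over $a=b,\dots,b'-1$ and applying
Lemma~\ref{half}, we obtain the assertion for $\chi=\one$.

Next, $F_b^\eps=q^{nh/2}\Cat_{b-h}$ vanishes if $b<h$. If $b>h$, then $b-h$
and $b'-h$ are positive and very good, and the case $\chi=\one$ applies to
them.
\end{proof}

\section{Truncated Koszul complexes}  \label{trunc}

\noindent
To construct $J$, we need monotonicity for the partial sums of $F_b$, and for
negative $b$ as well. For $0\le k\le n$ and $b\in\cG$, set
\[
  R_k(b)=\begin{cases}
   \phantom{-}\sum_{i>k}(-1)^{i-k}q^{bi}\lb_i, & \text{if } b>0,\\[.6ex]
   -\sum_{i\le k}(-1)^{i-k}q^{bi}\lb_i, & \text{if } b<0 .
  \end{cases}
\]
It follows from Eq.~\eqref{euler} and $\lb_{n-i}=\eps\lb_i$ that, for $b>0$,
\begin{equation} \label{Rk}
  R_k(b)=-q^{bk}[B_k],\qquad
  R_k(-b)=-\eps\,q^{-bk}[K_{n-k}/B_{n-k}] .
\end{equation}

\begin{prop} \label{Rmono}
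For $0\le k\le n$ and $\chi\in\{\one,\eps\}$, the function
$b\mapsto R_k(b)^\chi$ is weakly increasing on $\cG$.
\end{prop}
\begin{proof}
We must show that $R_k(-1)^\chi\le R_k(1)^\chi$ and that, for $0<b<b'$ in
$\cG$,
\[
  \text{(a)}\quad R_k(b)^\chi\le R_k(b')^\chi,\qquad\qquad
  \text{(b)}\quad R_k(-b')^\chi\le R_k(-b)^\chi .
\]

1. Take $b=1$ and $\vartheta_1(x_i)=x_i$, and put
$\xi=\sum x_i\otimes x_i\in K_1$. The complex $(K_\bullet,\xi\wedge)$ is exact
except at $K_n$. Therefore $R_k(-1)=-q^{-k}[K_k/\xi\wedge K_{k-1}]$. The
identity $\partial(\xi\wedge y)+\xi\wedge\partial y=\omega y$ shows that
$B_k\cap(\xi\wedge K_{k-1})$ is killed by $\omega$, and hence is zero. Thus
\[
   [K_k/\xi\wedge K_{k-1}]\ge [B_k]\ge q^{2k}[B_k],
\]
which means that $R_k(-1)\le R_k(1)$.

2. For $b>0$ we have $R_0(b)=F_b-\lb_0$ and $R_n(-b)=-\eps q^{-bn}F_b$. So (a)
for $k=0$ and (b) for $k=n$ are the cases $2r=0$ and $2r=n(b'-b)$ of
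Theorem~\ref{mono}(ii). From now on, $k\ge 1$ in (a) and $n-k\ge 1$ in (b).

3. Suppose $b'-b$ is even. Proposition~\ref{compare}(i) and Eq.~\eqref{shift}
give
\begin{gather*}
   q^{bk}[B_k]\ge q^{bk}[B'_k]\ge q^{b'k}[B'_k],\\
   q^{-b'k}[K_{n-k}/B'_{n-k}]\ge q^{-b'k}[K_{n-k}/B_{n-k}]
   \ge q^{-bk}[K_{n-k}/B_{n-k}] .
\end{gather*}
By Eq.~\eqref{Rk}, these inequalities are (a) and (b).

4. It remains to treat $\GR{A}{n}$ with $n$ even. For an integer $a$, put
\[
  P_k(a)=\sum_{i>k}(-1)^{i-k}q^{ai}\lb_i^\one,\qquad
  P^*_k(a)=\sum_{i\ge k}(-1)^{i-k}q^{a(i-n)}\lb_i^\one .
\]
By Eq.~\eqref{solomon}, we have for $b>0$
\begin{align*}
 R_k(b)^\one&=P_k(b), & R_k(b)^\eps&=q^{nh/2}P_k(b-h),\\
 R_k(-b)^\eps&=-P^*_{n-k}(b), & R_k(-b)^\one&=-q^{-nh/2}P^*_{n-k}(b-h).
\end{align*}
Since $b-h\ge -n$, it suffices to prove that $P_k(a)$ and $P^*_k(a)$ weakly
increase on the integers $a\ge -n$, for every $k\ge 1$. Set
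\[
  g_i=\frac{\sigma_i(q^{a+2},\dots,q^{a+n})}{(1-q)\cdots(1-q^{n-1})}\ ,\qquad
  H_k=\sum_{i\ge k}(-1)^{i-k}g_i .
\]
Here $\sigma_i(q,\dots,q^n)=q^{i(i+1)/2}\qb{n}{i}_q$, and
\[
  (1-q^i)\qb{n}{i}_q=(1-q^n)\qb{n-1}{i-1}_q,\qquad
  (1-q^{n-i})\qb{n}{i}_q=(1-q^n)\qb{n-1}{i}_q .
\]
Using these identities termwise, we obtain
\[
  P_k(a+1)-P_k(a)=\frac{q^{a+1}(1-q)H_k}{1-q^h},\qquad
  P^*_k(a+1)-P^*_k(a)=\frac{q^{-(a+1)n}(1-q)H_k}{1-q^h}.
\]
Let $A$ be the ring of symmetric polynomials in $n-1$ variables. Let
$G_\bullet$ be the Koszul complex over $A$ of the complete symmetric
polynomials of degrees $a+2,\dots,a+n$, where those of negative degree are
zero. Grade it so that the differential preserves degree. Then $G_i$ has
Hilbert series $g_i$. The complex is exact at $G_i$ for $i\ge 1$. Indeed, if
$a\ge -1$, our polynomials form the regular sequence defining the cohomology
ring of a Grassmannian; and if $-n\le a\le -2$, one of them equals $1$. Hence
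$H_k$ is the Hilbert series of the image of $G_k$ in the free module
$G_{k-1}$. As $A$ has a nonzero element of degree one, $(1-q)H_k\ge 0$.
\end{proof}

\section{Lattice points and a $q$-analogue of Haiman's formula}
\label{lattice}

\noindent
Let $M$ be a positive multiple of $N$. Then $\cG+M=\cG$, and the vectors
$v_k=M\varpi_k^\vee/c_k$ lie in $Q^\vee$. They satisfy $(v_k,\theta)=M$ and
$T(v_k)=kM$.

\begin{thm} \label{stat}
For every sufficiently large multiple $M$ of $N$, there is a function
$J:Q^\vee\to{\mathbb Z}$ such that
\begin{itemize}
\item[\sf (i)] $J-T$ is invariant under the translations by $v_1,\dots,v_n$;
\item[\sf (ii)] $\sum_{x\in X_b}q^{J(x)}=\Cat_b(q)$ for every very good $b>0$.
\end{itemize}
\end{thm}

\noindent
The proof occupies the rest of this section. Put
$E_j=\sigma_j(q^M,q^{2M},\dots,q^{nM})$, so that
\begin{equation} \label{Ej}
   \sum_{j=0}^n(-1)^jE_jt^j=\prod_{k=1}^n(1-q^{kM}t) .
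\end{equation}
The lowest term of $E_j$ has degree $s_jM$, where $s_j=j(j+1)/2$. For
$b\in\cG$, define
\[
   \mu_b=\sum_{0\le j\le n,\ jM<b}(-1)^jE_jF_{b-jM}\ \in R(W)[q] .
\]
We call $b<b'$ {\it neighbours\/} if they are consecutive elements of $\cG$.
In that case $\delta=b'-b\le N$. The differences $\mu^\one_{b'}-\mu^\one_b$
play the role of Armstrong's $q$-Catalan germs, and the next lemma extends his
reduction \cite{Ar} to arbitrary root systems.

\begin{lm} \label{reduce}
If $\mu^\one_{b'}\ge\mu^\one_b$ for all neighbours $b<b'$, then there is a
function $J$ with properties {\sf (i)} and {\sf (ii)}.
\end{lm}
\begin{proof}
The finite set $\cP=\{x\in Q^\vee\mid 0\le c_k(x,\ap_k)<M\ \ \forall k\}$ is a
set of representatives for $Q^\vee/\bigoplus{\mathbb Z}v_k$. Put
$\cP_b=\cP\cap X_b$. For $a\in{\mathbb N}^n$, write $|a|=\sum a_k$. Then
\begin{equation} \label{tiling}
   X_b=\bigsqcup_{a\in{\mathbb N}^n}
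   \Bigl(\cP_{b-M|a|}+\sum_k a_kv_k\Bigr) .
\end{equation}
Inverting this relation and using Eq.~\eqref{haiman}, we get
$\#\cP_b=\mu^\one_b(1)$ for all $b\in\cG$. For neighbours $b<b'$, the
polynomial $\mu^\one_{b'}-\mu^\one_b$ is therefore a sum of exactly
$\#(\cP_{b'}\setminus\cP_b)$ monomials. Assign their exponents, in any order,
to the points of $\cP_{b'}\setminus\cP_b$. This defines $J$ on $\cP$, and
$\sum_{x\in\cP_b}q^{J(x)}=\mu^\one_b$ for all $b\in\cG$. Extend $J$ to
$Q^\vee$ by (i). Now Eq.~\eqref{tiling} and \eqref{Ej} give, for positive
$b\in\cG$,
\[
  \sum_{x\in X_b}q^{J(x)}
  =\sum_{a\in{\mathbb N}^n}q^{M\sum ka_k}\,\mu^\one_{b-M|a|}=F_b^\one .
  \qedhere
\]
\end{proof}

To check the hypothesis of Lemma~\ref{reduce}, we attach the point
$(u,v)=(b/M,m/M)$ to the coefficient of $q^m$ in $\mu^\one_{b'}-\mu^\one_b$.
Let $Z$ be the polygon that is the image of the cube $[0,1]^n$ under
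\[
    \pi(y)=\Bigl(\sum_k y_k,\ \sum_k ky_k\Bigr) .
\]
Let $\ell$ be the function on $\mathbb R$ that equals $s_k$ at each integer
$k$ and is linear in between, and put $\ell^*(u)=s_n-\ell(n-u)$. Then
$Z=\{(u,v)\mid 0\le u\le n,\ \ell(u)\le v\le\ell^*(u)\}$. We use
Proposition~\ref{Rmono} outside $Z$ and near its boundary, and an asymptotic
formula in its interior. Write $\|u\|$ for the distance from $u$ to the
nearest integer. All constants below, including the implied ones, depend only
on $\Delta$.

\begin{lm} \label{edge}
There is a constant $C$ with the following property. Let $M>2N$, and let
$b<b'$ be neighbours with $0<b<nM$. Then the coefficient of $q^m$ in
$\mu^\one_{b'}-\mu^\one_b$ is non-negative whenever
\[
  v\le \ell(u)+1-\|u\|-C/M \qquad\text{or}\qquad
  v\ge \ell^*(u)-1+\|u\|+C/M .
\]
\end{lm}
\begin{proof}
1. Let $b=kM+\beta\in\cG$, where $0\le k\le n$ and $|\beta|<M$. For
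$0\le i,j\le n$, put
\[
    a_{ij}=(-1)^{i+j}E_j\,q^{(b-jM)i}\lb_i .
\]
Then $\mu_b$ is the sum of the $a_{ij}$ with $jM<b$. By Eq.~\eqref{Ej}, we have
$\sum_ja_{ij}=0$ for $i\ge 1$, while $\mu_\infty:=\sum_ja_{0j}$ does not
depend on $b$. Consequently,
\[
  \mu_b-\mu_\infty=\sum_{i>k}\ \sum_{jM<b}a_{ij}
                  -\sum_{i\le k}\ \sum_{jM>b}a_{ij} .
\]
The terms with $j=k$ add up to $E_kR_k(\beta)$. A term with $j<k$ has $i>k$
and $b-jM>0$, so its order in $q$ is at least
\[
   s_jM+(b-jM)(k+1)\ge s_kM+M+(k+1)\beta .
\]
A term with $j>k$ has $i\le k$ and $b-jM<0$, so its order is at least
\[
   s_jM+(b-jM)k\ge s_kM+M+k\beta .
\]
(The left-hand sides are smallest for $j=k-1$ and $j=k+1$, respectively.)
Since $M\ell(b/M)=s_kM+\max\{k\beta,(k+1)\beta\}$, we conclude that
\begin{equation} \label{local}
  \mu_b=\mu_\infty+E_kR_k(\beta)\quad
  \text{in all degrees less than } M\ell(b/M)+M-|\beta| .
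\end{equation}

2. Let $b<b'$ be neighbours with $-1\le b<nM$, and let $k$ be an integer
nearest to $u=b/M$. Apply Eq.~\eqref{local} to both $b$ and $b'$ with this
$k$. We obtain
\[
   \mu_{b'}-\mu_b=E_k\bigl(R_k(b'-kM)-R_k(b-kM)\bigr)
\]
in all degrees up to $M(\ell(u)+1-\|u\|)-O(1)$. By Proposition~\ref{Rmono},
the multiplicities of both $\one$ and $\eps$ are non-negative in these
degrees. This proves the first assertion.

3. We have $\mu_\infty-\mu_b=\sum_{jM>b}(-1)^jE_jF_{b-jM}$. Substitute
Eq.~\eqref{recip} and $E_j(q)=q^{s_nM}E_{n-j}(q^{-1})$. This gives
$\mu_\infty-\mu_b=q^{s_nM-n}\eps\,\mu_{nM-b}(q^{-1})$, and hence
\[
  (\mu^\one_{b'}-\mu^\one_b)(q)=
  q^{s_nM-n}\,(\mu^\eps_{nM-b}-\mu^\eps_{nM-b'})(q^{-1}) .
\]
The second assertion follows from step 2, applied to the character $\eps$ and
the neighbours $nM-b'<nM-b$.
\end{proof}

Suppose now that $n\ge 3$. By a formula of Curry and Schoenberg \cite{CS}, the
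image under $\pi$ of Lebesgue measure on ${\mathbb R}^n_{\ge 0}$ has the
continuous density
\[
  \psi(u,v)=\frac{1}{(n-2)!}\sum_{i=1}^n
  \frac{(-1)^{i-1}(v-iu)_+^{n-2}}{(i-1)!\,(n-i)!}\quad (u>0),
  \qquad \psi(u,v)=0\quad (u\le 0),
\]
where $t_+=\max\{t,0\}$. By inclusion--exclusion, the corresponding density
for the cube is
\[
  \varphi(u,v)=\sum_{I\subset\{1,\dots,n\}}(-1)^{\#I}\,
  \psi\Bigl(u-\#I,\ v-\sum_{k\in I}k\Bigr) .
\]
In the interior of $Z$, the function $\varphi$ is proportional to the
$(n-2)$-dimensional volume of the fibres of $\pi$ in the cube. It is therefore
positive there. Put $\nu=2$ if all exponents are odd, and $\nu=1$ otherwise.

\begin{lm} \label{bulk}
Let $n\ge 3$, let $b<b'$ be neighbours, and suppose $(u,v)\in Z$. The
coefficient of $q^m$ in $\mu^\one_{b'}-\mu^\one_b$ is zero if $\nu\nmid m$.
Otherwise it equals
\[
   \frac{\nu\,\delta\, n!}{\#W}\,M^{n-2}\varphi(u,v)+O(M^{n-3}) .
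\]
\end{lm}
\begin{proof}
If $\nu=2$, then $M$ and $\delta$ are even, and $q^{ai}\lb_i^\one$ is a series
in $q^2$ for every $a\in\cG$. This gives the first assertion. For positive
neighbours $a<a+\delta$, we have
\[
  \Cat_{a+\delta}-\Cat_a=\sum_{i=1}^n(-1)^{i-1}q^{ai}\,Y_i,
  \qquad\text{where } Y_i=(1-q^{\delta i})\lb_i^\one .
\]
Only finitely many rational functions $Y_i$ occur, and their poles are roots
of unity. By Eq.~\eqref{solomon}, the leading term of $Y_i$ at $q=1$ is
\[
   \frac{\delta\, i\binom{n}{i}}{\#W}\,(1-q)^{-(n-1)} .
\]
The order of the pole of $\lb_i^\one$ at $\zeta$ is at most
$\#\{l\mid \zeta^{e_l+1}=1\}$. By \cite[3.4]{Sp}, this number is the largest
dimension of a $\zeta$-eigenspace of an element of $W$. For $\zeta\ne\pm1$, it
is at most $\lfloor n/2\rfloor\le n-2$, because $W$ is real.

If $\nu=1$, then the pole of $Y_i$ at $-1$ also has order at most $n-2$.
Indeed, for even $\delta$ the factor $1-q^{\delta i}$ vanishes at $-1$, and at
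most $n-1$ exponents are odd. For odd $\delta$ we are in type $\GR{A}{n}$ with
$n\ge 4$ even, and only $n/2$ exponents are odd. If $\nu=2$, then the poles of
$q^{ai}Y_i$ at $1$ and $-1$ contribute equally to the even coefficients.

It follows that, for $\nu\mid j$ and $a,j=O(M)$, the coefficient of $q^j$ in
$\Cat_{a+\delta}-\Cat_a$ is
\[
   \frac{\nu\,\delta\, n!}{\#W}\,\psi(a,j)+O(M^{n-3}) .
\]
This remains true for neighbours with $a<0$, provided that $\Cat$ with a
negative index is replaced by zero, since the difference is then $0$ or $1$.
Substitute these estimates in the definitions of $\mu_b$ and $\mu_{b'}$. As
$\psi$ is homogeneous of degree $n-2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stat}]
Let $b<b'$ be neighbours. If $b<0$ or $b>nM$, then
$\mu^\one_{b'}-\mu^\one_b$ equals $0$ or $1$. So assume that $0<b<nM$, and
take $M>\max\{2N,5C\}$. By Lemma~\ref{edge}, a coefficient of
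$\mu^\one_{b'}-\mu^\one_b$ can be negative only if its point $(u,v)$ lies in
\[
  Z_0=\bigl\{(u,v)\mid 0\le u\le n,\ \
  \ell(u)+\tfrac45-\|u\|\le v\le\ell^*(u)-\tfrac45+\|u\|\bigr\} .
\]
If $n\le 2$, then $\ell^*(u)-\ell(u)\le 1-\|u\|<\frac85-2\|u\|$ on $[0,n]$,
and $Z_0$ is empty. If $n\ge 3$, then $Z_0$ is a compact subset of the interior
of $Z$, and it does not depend on $M$. Hence $\varphi$ has a positive lower
bound on $Z_0$. By Lemma~\ref{bulk}, all the coefficients in question are
non-negative once $M$ is large enough. Thus Lemma~\ref{reduce} applies.
\end{proof}

\begin{rmk}
Through the bijections of \cite{CP}, \cite{So}, \cite{At}, the one function
$J$ gives statistics on the {\sf ad}-nilpotent ideals, on the ideals without
simple roots, and on the dominant regions of all extended Catalan
arrangements. Their generating functions are $\Cat_{h+1}(q)$,
$\Cat_{h-1}(q)$, and $\Cat_{mh+1}(q)$, respectively.
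\end{rmk}

\section{Some explicit cases}  \label{explicit}

\noindent
Here we look at a few root systems individually, to see whether the periodic
part of $J$ is needed.

\subs{The series $\GR{C}{n}$}
With the usual numbering and coordinates, $Q^\vee={\mathbb Z}^n$ and
$T(x)=2\sum x_k$. The set $X_{2m+1}$ consists of the partitions
$m\ge x_1\ge\dots\ge x_n\ge 0$. Hence
$\sum_{x\in X_{2m+1}}q^{T(x)}=\qb{m+n}{n}_{q^2}=\Cat_{2m+1}(q)$. Thus
Theorem~\ref{stat} generalizes the classical enumeration of partitions in a
box.

\subs{The root systems $\GR{F}{4}$ and $\GR{G}{2}$}
Number the simple roots so that $(c_1,\dots,c_n)$ is $(2,3,4,2)$ or $(2,3)$,
respectively.

\begin{prop}
For $\GR{F}{4}$ and $\GR{G}{2}$, we have $\sum_{x\in X_b}q^{T(x)}=\Cat_b(q)$
for all $b>0$ prime to $6$.
\end{prop}
\begin{proof}
Put $c_0=1$. Since $f=1$, the sum in question is the coefficient of $t^b$ in
$\prod_{k=0}^n(1-t^{c_k}q^{kc_k})^{-1}$. Expansion in partial fractions shows
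that it equals $\sum_kq^{kb}\rho_k$, where
\[
  \rho_k=\frac1{c_k}\sum_{\zeta^{c_k}=1}\zeta^{-b}
  \prod_{j\ne k}\bigl(1-\zeta^{c_j}q^{(j-k)c_j}\bigr)^{-1} .
\]
Write $\langle a\rangle=1-q^a$, and let $b$ be prime to $6$. For $\GR{G}{2}$
one finds $\rho_0=1/(\langle2\rangle\langle6\rangle)$,
$\rho_1=-(q+q^5)\rho_0$, and $\rho_2=q^6\rho_0$. For $\GR{F}{4}$ one finds
\begin{gather*}
 \rho_0=\frac1{\langle2\rangle\langle6\rangle\langle8\rangle\langle12\rangle},
 \qquad
 \rho_1=-\frac{q+q^5}{\langle2\rangle\langle6\rangle^2\langle8\rangle},
 \qquad
 \rho_2=\frac{q^6(1+q^2-q^4+q^6+q^8)}
   {\langle2\rangle\langle4\rangle\langle6\rangle\langle12\rangle},\\
 \rho_3=-\frac{q^{13}}{\langle2\rangle\langle4\rangle\langle6\rangle^2},
 \qquad \rho_4=q^{24}\rho_0 .
\end{gather*}
The exponents are $1,5$ and $1,5,7,11$, respectively. Comparison with
Eq.~\eqref{solomon} gives $\rho_k=(-1)^k\lb_k^\one$ in each case.
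\end{proof}

\subs{The root system $\GR{E}{8}$}
Here no numbering of the simple roots allows $J=T$. Assume that some numbering
does. Letting $b\to\infty$, we get
$\prod_k(1-q^{kc_k})=\prod_i(1-q^{e_i+1})$. So the numbers $kc_k$ are
$2,8,12,14,18,20,24,30$ in some order. As all $c_k\ge 2$, this forces $c_7=2$
and $c_8=3$. Then $x=\varpi_7^\vee+3\varpi_8^\vee$ lies in $X_{11}$ and
$T(x)=86$. But $\Cat_{11}(q)$ has degree $80$.

\begin{thebibliography}{99}

\bibitem{Ar} {\sc D.~Armstrong}, Lattice points and rational $q$-Catalan
numbers, arXiv:2403.06318.

\bibitem{At} {\sc C.A.~Athanasiadis}, On a refinement of the generalized
Catalan numbers for Weyl groups, {\it Trans. Amer. Math. Soc.} {\bf 357}
(2005), 179--196.

\bibitem{BEG} {\sc Yu.~Berest, P.~Etingof, V.~Ginzburg}, Finite-dimensional
representations of rational Cherednik algebras, {\it Int. Math. Res. Not.}
(2003), no.~19, 1053--1088.

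\bibitem{CP} {\sc P.~Cellini, P.~Papi}, ad-nilpotent ideals of a Borel
subalgebra II, {\it J. Algebra} {\bf 258} (2002), 112--121.

\bibitem{CS} {\sc H.B.~Curry, I.J.~Schoenberg}, On P\'olya frequency functions
IV: the fundamental spline functions and their limits, {\it J. Analyse Math.}
{\bf 17} (1966), 71--107.

\bibitem{Go} {\sc I.~Gordon}, On the quotient ring by diagonal invariants,
{\it Invent. Math.} {\bf 153} (2003), 503--518.

\bibitem{GG} {\sc I.~Gordon, S.~Griffeth}, Catalan numbers for complex
reflection groups, {\it Amer. J. Math.} {\bf 134} (2012), 1491--1502.

\bibitem{Ha} {\sc M.~Haiman}, Conjectures on the quotient ring by diagonal
invariants, {\it J. Algebraic Combin.} {\bf 3} (1994), 17--76.

\bibitem{Jo} {\sc P.~Johnson}, Lattice points and simultaneous core
partitions, {\it Electron. J. Combin.} {\bf 25} (2018), no.~3, Paper 3.47.

\bibitem{Ro} {\sc R.~Rouquier}, $q$-Schur algebras and complex reflection
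groups, {\it Mosc. Math. J.} {\bf 8} (2008), 119--158.

\bibitem{Sol} {\sc L.~Solomon}, Invariants of finite reflection groups,
{\it Nagoya Math. J.} {\bf 22} (1963), 57--64.

\bibitem{So} {\sc E.~Sommers}, $B$-stable ideals in the nilradical of a Borel
subalgebra, {\it Canad. Math. Bull.} {\bf 48} (2005), 460--472.

\bibitem{Sp} {\sc T.A.~Springer}, Regular elements of finite reflection
groups, {\it Invent. Math.} {\bf 25} (1974), 159--198.

\bibitem{St} {\sc R.P.~Stanley}, Log-concave and unimodal sequences in
algebra, combinatorics, and geometry, {\it Ann. New York Acad. Sci.} {\bf 576}
(1989), 500--535.

\end{thebibliography}

\end{document}
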